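\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{nota}[df]{Notation}
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\VOA}{\mathrm{VOA}}
\newcommand{\Weyl}{\mathrm{Weyl}}
\newcommand{\aut}{\mathrm{Aut}\,}

\begin{document}

\title[Weyl groups and Ising vectors]{A short construction of vertex operator algebras of $(2B,3C)$ type for the simply laced Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

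\begin{abstract}
Chen and Lam attached to each root system of type $A$, $D$ or $E$ a moonshine type vertex operator algebra generated by Ising vectors with two properties:
\begin{itemize}
\item[(1)] any two of these vectors generate $U_{2B}$ or $U_{3C}$; and
\item[(2)] their Miyamoto involutions give an action of the Weyl group.
\end{itemize}
In this article, we give a short proof of their theorem, including the Griess algebra and the central charge. The proof is the same for all root systems. It rests on a canonical choice of cocycle and on one identity for the Casimir tensor of $E_8$.
\end{abstract}

\maketitle

\section{Introduction}

Miyamoto \cite{Mi} showed that every Ising vector $e$ of a vertex operator algebra (VOA) defines an automorphism $\tau_e$ with $\tau_e^2=1$. In the Moonshine VOA, these automorphisms are the $2A$-involutions of the Monster \cite{Mi2}. Lam, Yamada and Yamauchi \cite{LYY1,LYY2} constructed nine VOAs $U_{nX}$, each generated by two Ising vectors, which match the nine classes of pairs of $2A$-involutions. Sakuma \cite{Sa} proved that their Griess algebras are the only ones that two Ising vectors can generate in a positive definite VOA of moonshine type. His result led to Ivanov's theory of Majorana representations \cite{Iv}.

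It is natural to ask which groups Miyamoto involutions can generate. Chen and Lam \cite{CL} obtained all the simply laced Weyl groups, using only pairs of types $2B$ and $3C$. Our purpose is to give a short proof of their result, in the following form.

\begin{thm}[{cf. \cite[Sections 3 and 4]{CL}}]\label{main}
Let $R$ be a root lattice of type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$, with rank $\ell$, Coxeter number $h$ and set of positive roots $\Phi^+(R)$. The lattice VOA $V_{R\otimes E_8}$ contains Ising vectors $e(\al)$, $\al\in\Phi^+(R)$, which generate a moonshine type VOA $\W_R$ and have the following properties.
\begin{enumerate}
\item The subVOA generated by $e(\al)$ and $e(\be)$ is isomorphic to $U_{3C}$ if $\la\al,\be\ra=\pm1$, and to $U_{2B}$ if $\la\al,\be\ra=0$.
\item The involutions $\tau_{e(\al)}$ generate a subgroup of $\aut V_{R\otimes E_8}$ isomorphic to $\Weyl(R)$. The group which they induce on $\W_R$ is $\Weyl(R)/(\Weyl(R)\cap\{\pm1\})$.
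\item The $e(\al)$ form a basis of the Griess subalgebra which they generate. The conformal vector of $\W_R$ is $\frac{32}{h+30}\sum_{\al\in\Phi^+(R)}e(\al)$, and its central charge is $8\ell h/(h+30)$.
\end{enumerate}
\end{thm}

The proof in \cite{CL} realizes $R\otimes E_8$ in coordinates, type by type, with a $\Z_8$-valued cocycle, and expands the Griess products over the roots of $E_8$. It draws on the theory of pairs of $\sqrt2E_8$-lattices \cite{GL}, on the centralizer of the lift of $-1$ \cite{Sh}, on a description of $\tau_e$ up to a sign character \cite{LS}, and on the internal structure of $U_{3C}$ \cite{LYY2}. The isomorphism with $U_{3C}$ is stated there as a corollary of the computations in weight two. For the whole subVOA, it is supplied by Griess and Lam \cite{GL1}, or by the later uniqueness theorems of \cite{DZ,Z}.

We use none of these results. An isometry $\zeta$ of $E_8$ with $1+\zeta+\zeta^2=0$ gives the cocycle $(-1)^{\la u,\zeta v\ra}$, for which every isometric embedding commuting with $\zeta$ lifts to the lattice VOAs with no signs. Since any two roots fit into $\Z^4$, questions about pairs of roots move to tensor powers of $V_{E_8}$. There the Ising vector is
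\[
e=\tfrac1{32}(\omega-\Omega),
\]
where $\Omega\in V_{E_8}\otimes V_{E_8}$ is the Casimir tensor. The operator $\Omega_1$ interchanges the two factors in weight one, which gives both the Miyamoto involutions and the Griess product. The invariance of $\Omega$ under $E_8(\C)$ gives the isomorphism with $U_{3C}$. Besides standard facts about root systems, lattice VOAs and Ising vectors, we quote only the list of automorphisms of order $3$ of the Lie algebra $E_8$.

Several ingredients come from earlier work. The lattice $R\otimes E_8$ and the vectors $e(\al)$ are those of Chen and Lam (see Remark \ref{same}). They also observed that $\tau_e$ interchanges two tensor factors \cite[Lemma 5.1]{CL}, proving this after their main theorem and with the help of \cite{LS}. The vector $\frac1{32}(\omega-\Omega)$ is a coset Virasoro vector in the sense of \cite{GKO}. The idea of conjugating a lift of $\zeta$ into the torus in order to recognize $U_{3C}$ is due to Griess and Lam \cite[Section 2.2]{GL1}. Central extensions defined by a lattice isometry go back to Lepowsky \cite{Le}; see also \cite{Ro}. What is new here is the way these are combined, which removes the case distinctions and the long computations. We do not treat the further results of \cite[Section 5]{CL} on commutants and on groups of shape $3^k{:}S_n$.

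Section 2 collects the facts that we quote. In Section 3, we define the Ising vectors and prove parts (1) and (2) of Theorem \ref{main}. In Section 4, we find the Griess algebra and the conformal vector.

\section{Preliminary}

We work over $\C$ and write $Y(v,z)=\sum v_nz^{-n-1}$. The vertex subalgebra generated by $e$ and $f$ is denoted by $\VOA(e,f)$. A VOA $V=\bigoplus_{n\ge0}V_n$ is of \emph{moonshine type} if $V_0=\C\vac$ and $V_1=0$. Then $V_2$ is a commutative algebra under $u\cdot v=u_1v$, called the \emph{Griess algebra}, with an invariant symmetric form given by $u_3v=\la u,v\ra\vac$. The conformal vector is twice the identity element of $V_2$, so isomorphisms of graded vertex algebras preserve it.

All lattices are positive definite. Let $L$ be an even lattice, and let $\varepsilon:L\times L\to\{\pm1\}$ be bimultiplicative with $\varepsilon(u,u)=(-1)^{\la u,u\ra/2}$. The lattice VOA $V_L=M(1)\otimes\C_\varepsilon[L]$ of \cite{FLM} is built from the inner product of $L$ and the multiplication $e^ue^v=\varepsilon(u,v)e^{u+v}$. We write $\omega_L$ for its conformal vector. One has
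\begin{equation}\label{euev}
(e^u)_{-\la u,v\ra-1}\,e^v=\varepsilon(u,v)e^{u+v}.
\end{equation}
In particular, if $L$ is a sum of sublattices $L_i$, then the $V_{L_i}$ generate $V_L$. We write $E=E_8$, and $\Phi(R)$ for the set of roots of a root lattice $R$.

\subsection{Ising vectors and their involutions}

\begin{df}
A vector $e\in V_2$ is an \emph{Ising vector} if it is a Virasoro vector and generates the simple Virasoro VOA $L(\frac12,0)$.
\end{df}

\begin{thm}[\cite{DMZ,Mi}]\label{miy}
Let $e$ be an Ising vector of $V$. Then $V$ is a direct sum of copies of the modules $L(\frac12,0)$, $L(\frac12,\frac12)$ and $L(\frac12,\frac1{16})$. The linear map $\tau_e$ which is $1$ on the first two kinds and $-1$ on the third is an automorphism of $V$.
\end{thm}

\begin{rem}\label{eig}
Thus $\tau_e$ is $1$ on the eigenspaces of $e_1$ with eigenvalue in $\frac12\Z$, and $-1$ on the others. It follows that $\phi\tau_e=\tau_{\phi e}\phi$ for every embedding $\phi$ of one VOA into another as a vertex subalgebra. Also, the kernel of $e_1$ is spanned by the vacuum vectors of the copies of $L(\frac12,0)$. Hence $e_1v=0$ implies $e_nv=0$ for all $n\ge0$.
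\end{rem}

\begin{prop}[\cite{DLMN}]\label{dlmn}
Let $M=\sqrt2E$, with the trivial cocycle. Then
\[
e_M=\frac1{16}\omega_M+\frac1{32}\sum_{x\in\Phi(E)}e^{\sqrt2x}
\]
is an Ising vector of $V_M$.
\end{prop}

\subsubsection{The algebras $U_{2B}$ and $U_{3C}$}
Let $K\cong A_8$ be the sublattice of index $3$ in $E$ obtained by deleting a node of the extended Dynkin diagram. Fix a character $\chi:E\to\C^*$ with kernel $K$. We also write $\chi$ for the automorphism of $V_E$ which multiplies $M(1)\otimes e^x$ by $\chi(x)$. Let $\sigma$ be the automorphism of $V_M$ which multiplies $M(1)\otimes e^{\sqrt2x}$ by $\chi(x)$.

\begin{df}[\cite{LYY1,LYY2}]\label{U}
$U_{2B}=L(\frac12,0)\otimes L(\frac12,0)$, and $U_{3C}=\VOA(e_M,\sigma e_M)\subset V_M$.
\end{df}

\subsection{Automorphisms of $V_{E_8}$ of order $3$}
The space $\g=(V_E)_1$ is the simple Lie algebra of type $E_8$, with the invariant form $u_1v=(u|v)\vac$, and $V_E$ is the simple affine VOA of $\g$ at level one \cite{FLM,FZ}. So $\g$ generates $V_E$, and $\aut V_E=\aut\g$.

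\begin{thm}[{\cite[Theorem 8.6]{K}}]\label{kac}
There are four conjugacy classes of elements of order $3$ in $\aut\g$. Their fixed subalgebras have types $A_8$, $A_2+E_6$, $D_7+\C$ and $E_7+\C$, and dimensions $80$, $86$, $92$ and $134$.
\end{thm}

The automorphism $\chi$ belongs to the first class.

\section{Ising vectors attached to roots and the Weyl group}

In this section, we choose the cocycles so that isometries lift canonically. We then reduce parts (1) and (2) of Theorem \ref{main} to one formula in $V_E\otimes V_E$.

\begin{nota}
A \emph{$\zeta$-lattice} is an integral lattice $L$ with an isometry $\zeta$ satisfying $1+\zeta+\zeta^2=0$. Since $\la u,\zeta u\ra=\la u,\zeta^2u\ra$, we have $\la u,\zeta u\ra=-\la u,u\ra/2$. Therefore $L$ is even, and we may form $V_L$ with the cocycle
\[
\varepsilon(u,v)=(-1)^{\la u,\zeta v\ra}.
\]
We always make this choice. Note that $V_{L\perp L'}=V_L\otimes V_{L'}$, with $e^{(u,u')}=e^u\otimes e^{u'}$.
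\end{nota}

\begin{lem}\label{lift}
Let $f:L\to L'$ be an isometric embedding of $\zeta$-lattices which commutes with $\zeta$. Then
\[
\hat f\bigl(a_1(-n_1)\cdots a_k(-n_k)e^u\bigr)=(fa_1)(-n_1)\cdots(fa_k)(-n_k)e^{fu}
\]
defines an embedding $\hat f:V_L\to V_{L'}$ of graded vertex algebras, and $\widehat{fg}=\hat f\hat g$.
\end{lem}

\begin{proof}
The map $f$ preserves the inner product and the cocycle, and these define the vertex operators.
\end{proof}

\begin{nota}
The eigenvalues of a Coxeter element of $E$ are the primitive $30$th roots of unity. We make $E$ a $\zeta$-lattice by taking $\zeta$ to be the tenth power of such an element. For any integral lattice $P$, the lattice $P\otimes E$ is then a $\zeta$-lattice by means of $1\otimes\zeta$. Put
\[
V(P)=V_{P\otimes E}.
\]
For an isometric embedding $f:P\to P'$, we write $\hat f:V(P)\to V(P')$ for the lift of $f\otimes1$. If $\al\in P$ has norm $2$, then $\al\otimes E\cong\sqrt2E$, and the cocycle is trivial on this sublattice. By Proposition \ref{dlmn},
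\[
e(\al)=\frac1{16}\omega_{\al\otimes E}+\frac1{32}\sum_{x\in\Phi(E)}e^{\al\otimes x}
\]
is an Ising vector of $V(P)$. Directly from this definition,
\begin{equation}\label{equiv}
\hat fe(\al)=e(f\al),\qquad e(-\al)=e(\al),\qquad\hat\zeta e(\al)=e(\al).
\end{equation}
From now on, $R$ is as in Theorem \ref{main}, and $\W_R$ is the vertex subalgebra of $V(R)$ generated by the $e(\al)$, $\al\in\Phi^+(R)$.
\end{nota}

The $e(\al)$, $\al\in\Phi^+(R)$, are linearly independent, because $e^{\al\otimes x}$ occurs only in $e(\al)$.

\begin{lem}\label{oz}
The fixed point subVOA $V(R)^{\hat\zeta}$ is of moonshine type and contains $\W_R$.
\end{lem}

\begin{proof}
It contains $\W_R$ by \eqref{equiv}. Since $\zeta$ fixes no nonzero vector of $\C\otimes R\otimes E$, it is enough to show that $R\otimes E$ has no vector of norm $2$. We use a standard estimate (cf. \cite[Chapter 7]{Ki}). Write $0\ne v\in R\otimes E$ as $\sum_{i=1}^ra_i\otimes x_i$, where the $a_i\in R$ are linearly independent and so are the $x_i\in E$. Let $A$ and $B$ be their Gram matrices. The eigenvalues of $AB$ are positive, so
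\[
\la v,v\ra=\mathrm{tr}(AB)\ge r(\det A\det B)^{1/r}.
\]
If $r\ge3$, this is at least $3$. If $r\le2$, then $\det A,\det B\ge2$ because $R$ and $E$ are even, and it is at least $4$.
\end{proof}

\begin{nota}
Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\Z^n$. Then $V(\Z^n)=V_E^{\otimes n}$, and a permutation of the $\epsilon_i$ lifts to the same permutation of the tensor factors. Let
\[
\Omega=\sum_bb\otimes b^*\in V_E\otimes V_E,
\]
where $b$ runs over a basis of $\g$ and $b^*$ is the dual basis. The tensor $\Omega$ is symmetric and does not depend on the basis. In $V_E^{\otimes n}$, we write $\omega^i$ for $\omega_E$ in the $i$-th factor and $\Omega^{i,j}$ for $\Omega$ in the $i$-th and $j$-th factors. We put $e^{i,j}=e(\epsilon_i-\epsilon_j)$.
\end{nota}

\begin{lem}\label{key}
We have
\begin{equation}\label{casimir}
32\,e^{i,j}=\omega^i+\omega^j-\Omega^{i,j}.
\end{equation}
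Moreover, for $u\in\g$,
\begin{equation}\label{flip}
\Omega_1(u\otimes\vac)=\vac\otimes u,\qquad\Omega_1(\omega_E\otimes\vac)=\Omega,
\end{equation}
and the same holds with the two factors interchanged.
\end{lem}

\begin{proof}
We may take $n=2$. Let $t_1,\dots,t_8$ be an orthonormal basis of $\C\otimes E$. For $x\in\Phi(E)$, \eqref{euev} gives $(e^x|e^{-x})=\varepsilon(x,-x)=-1$. Hence
\[
\Omega=\sum_kt_k(-1)\vac\otimes t_k(-1)\vac-\sum_{x\in\Phi(E)}e^{(x,-x)}.
\]
For $M=(\epsilon_1-\epsilon_2)\otimes E$, we have
\[
2\omega_M=\frac12\sum_k(t_k,-t_k)(-1)^2\vac=\omega^1+\omega^2-\sum_kt_k(-1)\vac\otimes t_k(-1)\vac.
\]
These two formulas give \eqref{casimir}. Next, for any $v\in V_E$,
\[
\Omega_1(v\otimes\vac)=\sum_b\sum_{m\ge1}b_mv\otimes b^*_{-m}\vac.
\]
For $v=u$ and $v=\omega_E$, only $m=1$ contributes. Since $b_1u=(b|u)\vac$ and $b_1\omega_E=b$, we obtain \eqref{flip}.
\end{proof}

\begin{rem}\label{pair}
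Let $\al,\be\in\Phi(R)$ and $P=\Z\al+\Z\be$. Replacing $\be$ by $-\be$ does not change $e(\be)$, so we may assume that $\la\al,\be\ra$ is $2$, $-1$ or $0$. There is then an isometric embedding $f:P\to\Z^4$ which sends $\al$ to $\epsilon_1-\epsilon_2$, and $\be$ to $\epsilon_1-\epsilon_2$, $\epsilon_2-\epsilon_3$ or $\epsilon_3-\epsilon_4$, respectively. So $\hat f$ embeds the subalgebra $V(P)$ of $V(R)$ into $V_E^{\otimes4}$. It sends $e(\al)$ to $e^{1,2}$, and $e(\be)$ to $e^{1,2}$, $e^{2,3}$ or $e^{3,4}$.
\end{rem}

\begin{prop}\label{2b3c}
Let $\al,\be\in\Phi(R)$. Then
\[
\VOA(e(\al),e(\be))\cong
\begin{cases}
U_{2B}&\text{if }\la\al,\be\ra=0,\\
U_{3C}&\text{if }\la\al,\be\ra=\pm1.
\end{cases}
\]
\end{prop}

\begin{proof}
The first case follows from Remark \ref{pair}, since $e^{1,2}$ and $e^{3,4}$ lie in disjoint sets of tensor factors.

In the second case, we follow the idea of \cite{GL1}. We may assume that $\la\al,\be\ra=-1$. Define $\iota:(\Z\al+\Z\be)\otimes E\to E\perp E$ by
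\[
\iota(\al\otimes x+\be\otimes y)=(x+\zeta^2y,\,-x-\zeta y).
\]
As $\zeta+\zeta^2=-1$, this vector and $\al\otimes x+\be\otimes y$ both have norm $2\la x,x\ra+2\la y,y\ra-2\la x,y\ra$. So $\iota$ is an isometric embedding, and it commutes with $\zeta$. Put $e=e^{1,2}\in V_E\otimes V_E$. Since $\iota(\be\otimes y)$ is the image of $(\zeta y,-\zeta y)$ under $\zeta\oplus1$, we have
\[
\hat\iota\,e(\al)=e,\qquad\hat\iota\,e(\be)=(\hat\zeta\otimes1)e.
\]

The automorphism $\hat\zeta$ of $V_E$ has order $3$. It fixes no nonzero vector of the Cartan subalgebra of $\g$, and it permutes the $240$ vectors $e^x$ freely. Its fixed subalgebra in $\g$ therefore has dimension $80$. By Theorem \ref{kac}, $\hat\zeta k=k\chi$ for some $k\in\aut V_E$. The automorphism $k\otimes k$ fixes $\omega^1$, $\omega^2$ and $\Omega$, so it fixes $e$ by \eqref{casimir}. Hence it sends $(\chi\otimes1)e$ to $(\hat\zeta\otimes1)e$, and
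\[
\VOA(e(\al),e(\be))\cong\VOA(e,(\hat\zeta\otimes1)e)\cong\VOA(e,(\chi\otimes1)e).
\]
Under the identification $\sqrt2x\leftrightarrow(x,-x)$, the vector $e$ is $e_M$ and $\chi\otimes1$ restricts to $\sigma$. So the last algebra is $U_{3C}$ by Definition \ref{U}.
\end{proof}

\subsection{The group generated by the Miyamoto involutions}
We write $r_\al$ for the reflection in a root $\al$.

\begin{lem}\label{tau}
For $\al\in\Phi(R)$, we have $\tau_{e(\al)}=\hat r_\al$ on $V(R)$.
\end{lem}

\begin{proof}
First consider $V_E^{\otimes4}$. The lift $s$ of the reflection in $\epsilon_1-\epsilon_2$ interchanges the first two factors. By Lemma \ref{key},
\[
(e^{1,2})_1=\tfrac1{32}(1-s)
\]
on the weight one space. This operator is $0$ where $s=1$, and $\frac1{16}$ where $s=-1$. Thus $\tau_{e^{1,2}}=s$ on the weight one space, which generates $V_E^{\otimes4}$. So $\tau_{e^{1,2}}=s$.

Now let $\be\in\Phi(R)$, and take $P$ and $f$ as in Remark \ref{pair}. On $V(P)$,
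\[
\hat f\tau_{e(\al)}=\tau_{e^{1,2}}\hat f=s\hat f=\hat f\hat r_\al,
\]
so $\tau_{e(\al)}=\hat r_\al$ there. As $\be$ varies, the subalgebras $V(P)$ generate $V(R)$.
\end{proof}

\begin{thm}\label{group}
The $\tau_{e(\al)}$, $\al\in\Phi^+(R)$, generate a subgroup of $\aut V(R)$ isomorphic to $\Weyl(R)$. It preserves $\W_R$, and the kernel of its action on $\W_R$ is $\Weyl(R)\cap\{\pm1\}$.
\end{thm}

\begin{proof}
The map $g\mapsto\hat g$ is an injective homomorphism from $\Weyl(R)$ to $\aut V(R)$. By Lemma \ref{tau}, its image is the group in question. By \eqref{equiv}, $\hat g$ preserves $\W_R$, and it is trivial on $\W_R$ exactly when $g\al=\pm\al$ for every root $\al$. Two roots which are not orthogonal must then have the same sign. As the Dynkin diagram is connected, this means that $g=\pm1$.
\end{proof}

\begin{rem}
The whole Weyl group acts faithfully on the moonshine type VOA $V(R)^{\hat\zeta}$. Indeed, for $x\in\Phi(E)$, no two of $x,\zeta x,\zeta^2x$ are proportional. So $\hat g$ fixes $\sum_{k=0}^2e^{\al\otimes\zeta^kx}$ only if $g\al=\al$.
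\end{rem}

\section{The Griess algebra and the conformal vector of $\W_R$}

It remains to prove part (3) of Theorem \ref{main}. All Griess products below are taken in $V(R)^{\hat\zeta}$.

\begin{lem}\label{prod}
For $\al,\be\in\Phi(R)$, we have
\[
e(\al)\cdot e(\be)=
\begin{cases}
2e(\al)&\text{if }\be=\pm\al,\\
\frac1{32}\bigl(e(\al)+e(\be)-e(r_\al\be)\bigr)&\text{if }\la\al,\be\ra=\pm1,\\
0&\text{if }\la\al,\be\ra=0,
\end{cases}
\]
and $\la e(\al),e(\be)\ra$ is $\frac14$, $\frac1{2^8}$ and $0$ in the three cases. In particular, the $e(\al)$, $\al\in\Phi^+(R)$, form a basis of the Griess subalgebra which they generate.
\end{lem}

\begin{proof}
We use Remark \ref{pair}. The first and third cases are clear. For the second, note that $(\omega^1+\omega^2)_1$ measures the weight in the first two factors. By \eqref{flip}, $(\Omega^{1,2})_1$ sends $\omega^2$ to $\Omega^{1,2}$ and $\Omega^{2,3}$ to $\Omega^{1,3}$, and it kills $\omega^3$. Therefore,
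\begin{align*}
2^{10}(e^{1,2})_1e^{2,3}&=(\omega^1+\omega^2-\Omega^{1,2})_1(\omega^2+\omega^3-\Omega^{2,3})\\
&=2\omega^2-\Omega^{2,3}-\Omega^{1,2}+\Omega^{1,3}\\
&=32\,(e^{1,2}+e^{2,3}-e^{1,3}).
\end{align*}
Finally, $\la e(\al),e(r_\al\be)\ra=\la e(\al),e(\be)\ra$, as we see by applying $\hat r_\al$. The invariance of the form now gives $2\la e(\al),e(\be)\ra=\la e(\al),e(\al)\cdot e(\be)\ra=\frac1{32}\cdot\frac14$.
\end{proof}

\begin{lem}\label{count}
For each root $\al$, exactly $2h-4$ positive roots $\be$ satisfy $\la\al,\be\ra=\pm1$.
\end{lem}

\begin{proof}
The quadratic form $\sum_{\be\in\Phi^+(R)}\la x,\be\ra^2$ is invariant under $\Weyl(R)$, so it is a multiple of $\la x,x\ra$. Its trace is $2\#\Phi^+(R)=\ell h$, so it equals $h\la x,x\ra$. Put $x=\al$, and note that the term $\be=\pm\al$ contributes $4$.
\end{proof}

\begin{thm}\label{conf}
The vertex algebra $\W_R$ is a moonshine type VOA with conformal vector
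\[
w_R=\frac{32}{h+30}\sum_{\be\in\Phi^+(R)}e(\be)
\]
and central charge $8\ell h/(h+30)$.
\end{thm}

\begin{proof}
Fix $\al\in\Phi^+(R)$. The reflection $r_\al$ permutes, up to sign, the roots counted in Lemma \ref{count}. So the terms $e(\be)-e(r_\al\be)$ of Lemma \ref{prod} cancel in the sum over $\be$, and
\[
e(\al)\cdot w_R=\frac{32}{h+30}\Bigl(2+\frac{2h-4}{32}\Bigr)e(\al)=2e(\al).
\]
Let $\omega$ be the conformal vector of $V(R)$ and put $d=\omega-w_R$. Then $e(\al)_1d=0$, so $e(\al)_nd=0$ for all $n\ge0$ by Remark \ref{eig}. Hence the modes of $d$ commute with those of every $e(\al)$. Since $d_n\vac=0$ for $n\ge0$, we obtain
\[
(w_R)_n=\omega_n\quad\text{on }\W_R\quad\text{for all }n\ge0.
\]
Thus $(w_R)_0$ and $(w_R)_1$ are the translation and weight operators of $\W_R$. Also $(w_R)_2w_R=0$, since $(\W_R)_1=0$ by Lemma \ref{oz}. Finally, $\omega_3e(\be)=\frac1{16}\omega_3\,\omega_{\be\otimes E}=\frac14\vac$, so
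\[
(w_R)_3w_R=\frac{32}{h+30}\cdot\frac{\ell h}2\cdot\frac14\,\vac=\frac{4\ell h}{h+30}\,\vac.
\]
Therefore $w_R$ is a conformal vector of $\W_R$ with the stated central charge.
\end{proof}

Theorem \ref{main} now follows from Proposition \ref{2b3c}, Theorem \ref{group}, Lemma \ref{prod} and Theorem \ref{conf}.

\begin{rem}\label{same}
Although the proof does not need it, our $\W_R$ is isomorphic to the VOA of \cite{CL}. The cocycle used there restricts to $R\otimes E$ as $(a\otimes x,b\otimes y)\mapsto(-1)^{\la a,b\ra B(x,y)}$, where $B$ is an integral bilinear form on $E$ with $B(x,x)=\la x,x\ra/2$. The form $B(x,y)+\la x,\zeta y\ra$ is alternating, so it equals $C(x,y)-C(y,x)$ for some integral bilinear form $C$. Define a bilinear form $D$ on $R\otimes E$ by $D(a\otimes x,b\otimes y)=\la a,b\ra C(x,y)$. The ratio of the two cocycles is $(-1)^{D(u,v)+D(v,u)}$, so $e^v\mapsto(-1)^{D(v,v)}e^v$ identifies the two lattice VOAs. This map matches the vectors $e(\al)$, because $D$ takes even values on $\al\otimes E$.
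\end{rem}

\end{document}
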